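\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\bp{{\mathbb P}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bk{{\Bbbk}}
\newcommand\sco{{\mathscr O}}
\newcommand\sch{{\mathscr H}}

\title[Interpolation in minimal degree]{A short proof of interpolation for varieties of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman proved that every smooth variety of minimal degree satisfies interpolation. We give a short proof of this theorem, valid in all characteristics. For scrolls, we replace his inductive degeneration argument by one tangent space computation on a monomial curve, which reduces the problem to counting differences in a cyclic group.
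\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Two points lie on a line, five points of the plane lie on a conic, and $n+3$ general points of $\bp^n$ lie on a rational normal curve. In each of these classical facts, the number of points is the largest that a count of parameters allows. Interpolation asks for which other varieties such a count is correct.

\subsection{Description of the problem}
On a family of $k$-dimensional varieties in $\bp^n$, we expect a point to impose $n-k$ conditions. Any parameters left over can be spent on meeting a linear space. This leads to the following definition, taken from \cite[Definition 3.1.3]{L1} and \cite[Section 1]{L2}.

\begin{definition}
Let $X\subset\bp^n$ be a variety of dimension $k<n$ lying on a unique irreducible component $\sch_X$ of the Hilbert scheme. Write
\[
\dim\sch_X=q(n-k)+r,\qquad 0\le r<n-k.
\]
Then $X$ {\bf satisfies interpolation} if, given any $q$ points of $\bp^n$ and any plane $\Lambda$ of dimension $n-k-r$, some member of $\sch_X$ contains the points and meets $\Lambda$. For $X=\bp^n$ there is no condition.
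\end{definition}

\subsection{Main result}
An irreducible nondegenerate variety of dimension $k$ in $\bp^n$ has {\bf minimal degree} if its degree is $n+1-k$. We reprove the main theorem of Landesman's thesis \cite[Theorem 1.3.1]{L1}, which also appears in \cite{L2}.

\begin{theorem}[Landesman]\label{theorem:main}
Over an algebraically closed field of any characteristic, every smooth variety of minimal degree satisfies interpolation.
\end{theorem}

\begin{remark}
Some cases are older. The Veronese surface is due to Coble \cite[Theorem 19]{Coble}; later treatments are \cite{Dolgachev}, \cite{LP} and \cite{Iwasaki}. Surface scrolls are due to Coskun \cite{Coskun}. For scrolls of degree $d$ and dimension $k$, Cavaliere, Rossi and Valla \cite[Theorem 3.2]{CRV} and Eisenbud and Popescu \cite[Theorem 4.5]{EP} obtained the expected number of points, without the plane $\Lambda$, when $d\ge 2k-1$. More recently, Ran \cite{Ran} studied the different problem of prescribing whole rulings of a scroll.

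The only proof for all scrolls that we know of is Landesman's. It breaks a scroll into a plane and a scroll of lower degree, and runs two linked inductions with separate base cases. To show that the resulting solutions are isolated, it studies limits of scrolls and the Fano schemes of linear spaces on them.
\end{remark}

\subsection{Approach}
A scroll is swept out by the kernels of a pencil of matrices. We bound the dimension of the space of pencils through $m$ well-chosen points by computing a tangent space. The points lie on a monomial curve $t\mapsto(t^j)_{j\in J}$. When their parameters are the $m$th roots of unity, the linearized equations just say that certain coefficients of one polynomial vanish. It remains to write down a set $J$ for which enough coefficients vanish. No induction and no reducible scrolls are needed.

Testing interpolation to first order at a special configuration is a standard strategy; see \cite{ALY} for curves. The description of scrolls by matrices is classical \cite{EH}, the dimensions of the Hilbert schemes are in \cite[Section 5.3]{L1}, and our argument for the Veronese surface is Coble's. We prove what we need of these. The new part is the proof of Proposition~\ref{proposition:scrolls}.

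\subsection{Overview}
Section~\ref{section:background} lists the standard results we quote. Section~\ref{section:general} turns interpolation into a dimension estimate, and Section~\ref{section:preliminaries} describes the relevant Hilbert schemes. We prove Theorem~\ref{theorem:main} in Section~\ref{section:proof} and close with a question in Section~\ref{section:questions}.

\section{Background and notation}\label{section:background}

The ground field $\bk$ is algebraically closed, of any characteristic. For integers $a,b$, we write $[a,b]$ for the set of integers $j$ with $a\le j\le b$. Besides textbook facts about curves and projective bundles, we use the following.

\begin{enumerate}
\item[(A)] A smooth variety of minimal degree is $\bp^n$, a quadric hypersurface, a $2$-Veronese surface in $\bp^5$, or a smooth rational normal scroll \cite[Theorem 1]{EH}.
\item[(B)] The components of the Hilbert scheme of $\bp^n$ are projective. If $X\subset\bp^n$ is smooth and its normal bundle satisfies $H^1(N_X)=0$, then the Hilbert scheme is smooth of dimension $h^0(N_X)$ at $[X]$ \cite[Theorem 1.1, Corollaries 6.3 and 9.3]{Hartshorne}. In particular, $\sch_X$ is defined.
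\item[(C)] If $V\to W$ is a dominant morphism of irreducible varieties, then every component of a nonempty fiber has dimension at least $\dim V-\dim W$.
\end{enumerate}

\section{Interpolation in general}\label{section:general}

Let $X\subset\bp^n$ be smooth and irreducible of dimension $k<n$, with $H^1(N_X)=0$. Put $h:=\dim\sch_X=q(n-k)+r$ with $0\le r<n-k$, and define
\[
Z_m:=\{(p_1,\dots,p_m)\in(\bp^n)^m: \text{some member of $\sch_X$ contains all $p_i$}\}.
\]
This is the image of the $m$-fold fiber product of the universal family over $\sch_X$. That fiber product is projective. It is also irreducible, because it is flat over $\sch_X$ and the general member of $\sch_X$, like $X$, is smooth and irreducible. So $Z_m$ is closed and irreducible.

The next lemma is a variant of the criterion \cite[Theorem 3.1.8(10)]{L1}.

\begin{lemma}\label{lemma:criterion}
If $\dim Z_m\ge\min(mn,\,h+mk)$ for $m=q$ and $m=q+1$, then $X$ satisfies interpolation. If $r=0$, the case $m=q$ suffices.
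\end{lemma}

\begin{proof}
Since $h+qk=qn+r$, the case $m=q$ says $Z_q=(\bp^n)^q$. If $r=0$ we are done, because an $(n-k)$-plane meets every member of $\sch_X$.

The case $m=q+1$ says $\dim Z_{q+1}\ge qn+k+r$. By (C), every fiber of the surjection $Z_{q+1}\to Z_q$ has dimension at least $k+r$. The fiber over $(p_1,\dots,p_q)$ is the union of the members of $\sch_X$ through these points. It is closed in $\bp^n$, so it meets every $(n-k-r)$-plane.
\end{proof}

\section{Preliminaries on varieties of minimal degree}\label{section:preliminaries}

\subsection{Scrolls as pencils of matrices}
Fix $d\ge k\ge1$ with $d\ge2$, and let $n:=d+k-1$. Let $\Omega$ be the vector space of pairs $(A,B)$ of $d\times(n+1)$ matrices, so that $\dim\Omega=2d(d+k)$. Let $\Omega^\circ\subset\Omega$ be the open set on which $\ker A\cap\ker B=0$ and $sA-tB$ has rank $d$ for all $[s:t]\in\bp^1$.

For $(A,B)\in\Omega^\circ$, the equations $(sA-tB)x=0$ cut out a $\bp^{k-1}$-bundle over $\bp^1$ inside $\bp^1\times\bp^n$. For fixed $x\ne0$, they are linear in $s,t$ and not all zero. So each fiber of the projection from this bundle to $\bp^n$ is empty or one reduced point, and the projection, being proper, is a closed embedding. Call its image $X(A,B)$. The same argument over the base $\Omega^\circ$ shows that the $X(A,B)$ form a smooth family of subvarieties of $\bp^n$.

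Every smooth scroll of degree $d$ and dimension $k$ occurs in this family. Indeed, such a scroll is $\bp(\sco(a_1)\oplus\dots\oplus\sco(a_k))$, embedded by $\sco(1)$, where $a_i\ge1$ and $\sum a_i=d$. In the usual coordinates $x_{i,j}$, $0\le j\le a_i$, its ruling over $[s:t]$ is given by $sx_{i,j+1}=tx_{i,j}$ for $0\le j<a_i$. So we may take $Ax=(x_{i,j+1})$ and $Bx=(x_{i,j})$.

\subsection{Smoothness of the Hilbert schemes}

\begin{lemma}\label{lemma:hilbert}
\leavevmode
\begin{enumerate}
\item If $X$ is a smooth scroll of degree $d$ and dimension $k$, then $H^1(N_X)=0$ and $\dim\sch_X=d(d+2k)-3$. Moreover, $\sch_X$ contains $X(A,B)$ for all $(A,B)\in\Omega^\circ$.
\item If $X\subset\bp^5$ is a $2$-Veronese surface, then $H^1(N_X)=0$ and $\dim\sch_X=27$. Moreover, $\sch_X$ contains all $2$-Veronese surfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi\colon X\to\bp^1$ be the ruling. As above, $X$ is cut out in $\bp^1\times\bp^n$ by $d$ forms of bidegree $(1,1)$, so its normal bundle there is $\sco_X(1,1)^{\oplus d}$. Since the projection to $\bp^n$ embeds $X$, we get an exact sequence
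\[
0\to\pi^*T_{\bp^1}\to\sco_X(1,1)^{\oplus d}\to N_X\to0.
\]
The sheaves $\pi^*T_{\bp^1}$ and $\sco_X(1,1)$ have the same cohomology as $\sco_{\bp^1}(2)$ and $\bigoplus_i\sco_{\bp^1}(a_i+1)$. So they have $3$ and $d+2k$ independent sections and no higher cohomology. Now apply (B). The last claim holds because $\Omega^\circ$ is irreducible.

(2) By the Euler sequences, $T_X$ and $T_{\bp^5}|_X$ have $8$ and $35$ independent sections and no higher cohomology. Again apply (B). The last claim holds because $\mathrm{PGL}_6$ is irreducible.
\end{proof}

\section{Interpolation of varieties of minimal degree}\label{section:proof}

\subsection{The $2$-Veronese surface}
We follow Coble's argument by association, also called the Gale transform. The step using residues is Goppa's theorem; see \cite[Section 3]{EP}.

\begin{proposition}[Coble]\label{proposition:veronese}
Nine general points of $\bp^5$ lie on a $2$-Veronese surface.
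\end{proposition}

\begin{proof}
Represent the points by the columns $v_1,\dots,v_9$ of a general $6\times9$ matrix, with row space $R\subset\bk^9$. Since $R\mapsto R^\perp$ is an isomorphism of Grassmannians, $R^\perp$ is the row space of a general $3\times9$ matrix, with columns $w_1,\dots,w_9$. The nine general points $y_i:=[w_i]\in\bp^2$ lie on a cubic $E$. It is smooth, because the $9$-tuples on singular cubics form a set of dimension at most $8+9<18$.

Let $D:=y_1+\dots+y_9$ and $L:=\omega_E(D)\otimes\sco_E(-1)$, so $\deg L=6$. Trivialize the fiber of $L$ at each $y_i$ so that
\[
\operatorname{Res}_{y_i}(\ell\sigma)=\ell(w_i)\,\sigma(y_i)
\]
for all linear forms $\ell$ and all $\sigma\in H^0(L)$. The residue theorem gives $\sum_i\sigma(y_i)w_i=0$, so $\sigma\mapsto(\sigma(y_i))_i$ maps $H^0(L)$ to $R$. This map is injective since $\deg L(-D)<0$, and so it is bijective. Hence a suitable basis of $H^0(L)$ defines a map $\phi\colon E\to\bp^5$ with $\phi(y_i)=[v_i]$.

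Multiplication by $2$ on $\operatorname{Pic}^0E$ is surjective in every characteristic, so $L\cong M^{\otimes2}$ for some $M$ of degree $3$. The sections of $M$ embed $E$ as a plane cubic, which lies on no conic. Thus $\operatorname{Sym}^2H^0(M)\to H^0(L)$ is injective, and so bijective. Therefore $\phi$ factors through a $2$-Veronese embedding $\bp^2\to\bp^5$.
\end{proof}

\subsection{The set-up for scrolls}
Let $X$ be a smooth scroll of degree $d\ge2$ and dimension $k$, so that $d\ge k$, $n=d+k-1$ and $h=d(d+2k)-3$.

\begin{proposition}\label{proposition:scrolls}
If $m=d+2k+e$ with $e\ge1$, then
\[
\dim Z_m\ge\min(mn,\,h+mk).
\]
\end{proposition}

\subsubsection*{Idea of proof}
We parameterize pencils together with $m$ vectors in their kernels, and look for a small fiber of the map that remembers only the vectors. Row operations and reparameterizations of $\bp^1$ account for $d^2+3$ dimensions in each fiber. We find a point at which the fiber is no larger than this, or than the dimensions of source and target require.

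\begin{proof}[Proof assuming Lemmas~\ref{lemma:tangent} and~\ref{lemma:exponents}]
Let $\Phi$ be the variety of tuples
\[
(A,B,t_1,\dots,t_m,v_1,\dots,v_m)\in\Omega\times\bk^m\times(\bk^{n+1})^m
\]
such that, for every $i$,
\[
\operatorname{rank}(A-t_iB)=d\qquad\text{and}\qquad(A-t_iB)v_i=0.
\]
It is a vector bundle of rank $mk$ over a nonempty open subset of $\Omega\times\bk^m$. So it is irreducible of dimension $2d(d+k)+m(k+1)$. Let $\rho\colon\Phi\to(\bk^{n+1})^m$ be the last projection.

On a dense open subset of $\Phi$, the pair $(A,B)$ lies in $\Omega^\circ$ and all $v_i$ are nonzero. There, the points $[v_i]$ lie on the member $X(A,B)$ of $\sch_X$. Hence $\dim Z_m\ge\dim\overline{\rho(\Phi)}-m$.

By Lemmas~\ref{lemma:tangent} and~\ref{lemma:exponents}, some fiber of $\rho$ has a component of dimension at most $d^2+m-\min(de,m-3)$. So (C) gives
\begin{align*}
\dim Z_m&\ge\dim\Phi-\bigl(d^2+m-\min(de,m-3)\bigr)-m\\
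&=d(d+2k)+m(k-1)+\min(de,m-3)\\
&=\min(mn,\,h+mk).\qedhere
\end{align*}
\end{proof}

\subsection{A tangent space computation}
For a set $J\subset[0,m-2]$, define
\[
I:=\{b\in J:b+1\in J\},\qquad G:=[0,m-1]\setminus\bigl(J\cup(J+1)\bigr).
\]
Call $J$ {\bf admissible} if $|J|=d+k$ and $|I|=d$. Write $G-I$ for the set of residues modulo $m$ of the differences $c-b$, where $c\in G$ and $b\in I$.

\begin{lemma}\label{lemma:tangent}
If $J$ is admissible, then some fiber of $\rho$ has a point at which its Zariski tangent space has dimension at most $d^2+m-|G-I|$.
\end{lemma}

\begin{proof}
Index the coordinates of $\bk^{n+1}$ by $J$ and the rows of our matrices by $I$. Set
\[
Ax:=(x_{b+1})_{b\in I},\qquad Bx:=(x_b)_{b\in I},\qquad v(t):=(t^j)_{j\in J}.
\]
For every $t\in\bk$, the matrix $A-tB$ kills $v(t)$. It has rank $d$, because its columns indexed by $I+1$ form a triangular matrix with ones on the diagonal. So any monic polynomial $F$ of degree $m$ with distinct roots $t_1,\dots,t_m$ gives a point of $\Phi$, with $v_i=v(t_i)$. (The pair $(A,B)$ need not lie in $\Omega^\circ$.)

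A tangent vector to the fiber of $\rho$ at this point is a tuple $(A',B',t_1',\dots,t_m')$ satisfying
\[
(A'-t_iB')\,v(t_i)=t_i'\,Bv(t_i)\qquad\text{for }1\le i\le m.
\]
We rewrite this with polynomials. Let $U\subset\bk[t]$ be the span of the $t^j$ with $j\in J$. Giving $A'$ and $B'$ is the same as giving the entries $f_b,g_b\in U$ of $A'v(t)$ and $B'v(t)$, for $b\in I$. Giving the $t_i'$ is the same as giving the polynomial $\lambda$ of degree less than $m$ with $\lambda(t_i)=t_i'$. The equations become
\begin{equation}\label{equation:system}
f_b-tg_b\equiv t^b\lambda\pmod F\qquad\text{for all }b\in I.
\end{equation}

This is a homogeneous linear system in $(f_b,g_b,\lambda)$. It makes sense for every monic $F$ of degree $m$, and its coefficients are polynomials in those of $F$. A general $F$ has distinct roots, and its solution space has the least possible dimension. So it is enough to count solutions for $F=t^m-1$, whether or not this polynomial has distinct roots.

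The map
\[
U\oplus U\to\bk[t]/(t^m-1),\qquad(f,g)\mapsto f-tg,
\]
has image spanned by the $t^j$ with $j\in J\cup(J+1)$. Its kernel is isomorphic to $U\cap tU$, which has dimension $|I|=d$. So $\lambda$ extends to a solution of \eqref{equation:system} exactly when, for all $b\in I$ and $c\in G$, the coefficient of $t^c$ in $t^b\lambda\bmod(t^m-1)$ is zero. This says that the coefficients of $\lambda$ indexed by $G-I$ vanish. Such $\lambda$ form a space of dimension $m-|G-I|$. Given $\lambda$, each of the $d$ pairs $(f_b,g_b)$ varies in an affine space of dimension $d$. The total is $d^2+m-|G-I|$.
\end{proof}

\subsection{Choosing the exponents}

\begin{lemma}\label{lemma:exponents}
Let $d\ge k\ge1$ and $m=d+2k+e$ with $e\ge1$. Then there is an admissible $J$ with $|G-I|\ge\min(de,m-3)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $e\ne2$.} Take $k-1$ pairs followed by an interval:
\[
J:=\{0,1\}\cup\{3,4\}\cup\dots\cup\{3k-6,3k-5\}\cup[3k-3,\,d+2k-2].
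\]
The interval has $d-k+2\ge2$ elements, so $|J|=d+k$. We have
\[
I=\{0,3,\dots,3k-6\}\cup[3k-3,\,d+2k-3],\qquad G=[d+2k,\,m-1],
\]
so $|I|=d$ and $|G|=e$. If $e=1$, then $|G-I|=d=de$. Suppose $e\ge3$. The elements of $I$ run from $0$ to $d+2k-3$ in steps of at most $3$, so the intervals $G-b$, for $b\in I$, cover $[3,m-1]$. Hence $|G-I|\ge m-3$.

\emph{Case 2: $e=2$.} Take an interval followed by $k-1$ isolated elements:
\[
J:=[0,d]\cup\{d+3,\,d+5,\,\dots,\,d+2k-1\}.
\]
Then $|J|=d+k$, $I=[0,d-1]$ and $G=\{d+2,\,d+2k+1\}$. So
\[
G-I=[3,\,d+2]\cup[2k+2,\,d+2k+1].
\]
These are two intervals of $d$ elements in $[0,m-1]$, offset by $2k-1$. Their union has $\min(2d,\,d+2k-1)=\min(de,m-3)$ elements.
\end{proof}

This finishes the proof of Proposition~\ref{proposition:scrolls}.

\begin{example}
For cubic surface scrolls through nine points of $\bp^4$, we have $(d,k,e)=(3,2,2)$. Here $J=\{0,1,2,3,6\}$, $I=\{0,1,2\}$, $G=\{5,8\}$ and $G-I=[3,8]$. The polynomial $\lambda$ must have degree at most $2$, so the solution space has dimension $9+3=12$. Since $\dim\Phi=57$ and the target of $\rho$ has dimension $45$, the map $\rho$ is dominant.
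\end{example}

\subsection{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We go through the list in (A). For $\bp^n$ there is nothing to prove. For a quadric hypersurface, $\sch_X$ is the projective space of all quadrics, $q$ is its dimension, and $r=0$. Each point imposes one linear condition, so some quadric contains any $q$ points, and it meets every line.

For the Veronese surface, Lemma~\ref{lemma:hilbert} gives $q=9$ and $r=0$, and Proposition~\ref{proposition:veronese} gives $Z_9=(\bp^5)^9$. So Lemma~\ref{lemma:criterion} applies.

Finally, for a scroll of degree $d\ge2$ and dimension $k$, we have $n-k=d-1$ and
\[
h=d(d+2k)-3=(d-1)(d+2k+1)+2k-2.
\]
Thus $q\ge d+2k+1$. Proposition~\ref{proposition:scrolls} therefore holds for $m=q$ and $m=q+1$, and Lemma~\ref{lemma:criterion} applies again.
\end{proof}

\section{Further questions}\label{section:questions}

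Scrolls with $d<k$ are singular, and Landesman asks whether they too satisfy interpolation \cite[Section 9.3]{L1}. The computation in Lemma~\ref{lemma:tangent} does not use $d\ge k$, but our choice of exponents does.

\begin{question}
For which $(d,k,e)$ with $d<k$ is there an admissible $J$ with $|G-I|\ge\min(de,m-3)$?
\end{question}

\begin{thebibliography}{CRV}

\bibitem[ALY]{ALY} A.~Atanasov, E.~Larson and D.~Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1234.

\bibitem[CRV]{CRV} M.~P. Cavaliere, M.~E. Rossi and G.~Valla, \emph{Quadrics through a set of points and their syzygies}, Math. Z. \textbf{218} (1995), 25--42.

\bibitem[Cob]{Coble} A.~B. Coble, \emph{Associated sets of points}, Trans. Amer. Math. Soc. \textbf{24} (1922), 1--20.

\bibitem[Cos]{Coskun} I.~Coskun, \emph{Degenerations of surface scrolls and the Gromov--Witten invariants of Grassmannians}, J. Algebraic Geom. \textbf{15} (2006), 223--284.

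\bibitem[Dol]{Dolgachev} I.~Dolgachev, \emph{On certain families of elliptic curves in projective space}, Ann. Mat. Pura Appl. \textbf{183} (2004), 317--331.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46}, Part~1 (1987), 3--13.

\bibitem[EP]{EP} D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem[Har]{Hartshorne} R.~Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics 257, Springer, 2010.

\bibitem[Iwa]{Iwasaki} H.~Iwasaki, \emph{Goppa duality for surfaces}, arXiv:2510.11951.

\bibitem[L1]{L1} A.~Landesman, \emph{Interpolation in algebraic geometry} (\emph{A thesis of minimal degree}), arXiv:1605.01117.

\bibitem[L2]{L2} A.~Landesman, \emph{Interpolation of varieties of minimal degree}, arXiv:1605.01492.

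\bibitem[LP]{LP} A.~Landesman and A.~Patel, \emph{Interpolation problems: del Pezzo surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 1389--1428.

\bibitem[Ran]{Ran} Z.~Ran, \emph{Interpolation of rational scrolls}, arXiv:2111.02466.

\end{thebibliography}

\end{document}
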